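\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\bbp}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Noether inequalities for a foliated threefold of corank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sF$ be a foliation of codimension one and of general type on a complex projective threefold.
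We prove the Noether type inequality $\vol(\sF)>\frac16\big(p_g(\sF)-3\big)$, and stronger inequalities depending on the canonical map.
We also show that $\vol(\sF)\geq 1/\big(m^2(m+1)^3(m+2)\big)$ whenever the $m$-th pluri-genus is at least two.
Nothing is assumed about the algebraic integrability of $\sF$, the index of its minimal model, or the ambient threefold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

This paper is concerned with the following question of L\"u and Tan \cite[Question 1.8]{LT}.

\begin{question}\label{q-noether}
Is the volume of a foliation of general type bounded from below by an increasing linear function of its geometric genus, with coefficients depending only on the dimension?
\end{question}

For varieties of general type, the answer is positive. This is due to Noether in dimension two and to Chen--Jiang \cite{CJ} in general. Sharp results for threefolds can be found in \cite{CCJ}.
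For a foliated surface of general type, L\"u and Tan proved that
$$\vol(\sF)\geq p_g(\sF)-2,$$
and they used a refinement of this inequality to recognize transcendental foliations.
Their motivation was the Poincar\'e problem. Its algorithmic form on surfaces has since been solved by Huang--Liu--Zhang \cite{HLZ}.

In higher dimension, the usual proof for varieties restricts the canonical divisor to a fiber of the canonical map, and then uses a lower bound on the volume of that fiber.
For foliations this leads to a question of Hacon--Langer \cite{HL} and Cascini \cite[\S\,3]{Cas}.

\begin{question}\label{q-volume}
Do the volumes of foliations of general type, of given dimension and rank, have a positive lower bound?
\end{question}

This is open already on surfaces.
For algebraically integrable foliations there are bounds depending on the volume of a general leaf \cite{PS,HJLL}.
For foliated surfaces, L\"u--Tan proved $\vol(\sF)\geq\frac12$ if $p_g(\sF)\geq2$, and Guo--Hu--L\"u \cite{GHL} proved the sharp bound $\vol(\sF)\geq\frac16$ if $p_g(\sF)\geq1$.

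By a \emph{foliated threefold} $(X,\sF)$ we always mean a foliation of codimension one on a smooth complex projective threefold.
Its birational invariants are recalled in Section \ref{sec-pre}.
Our main result answers Question \ref{q-noether} for these foliations.

\begin{theorem}\label{thm-main}
Let $(X,\sF)$ be a foliated threefold of general type with $p_g=p_g(\sF)\geq2$. Then
\begin{equation}\label{eqn-main}
\vol(\sF)\geq\frac{(p_g-1)^3}{6p_g^2}>\frac{p_g-3}{6}.
\end{equation}
Moreover, let $\Sigma$ be the image of the canonical map.
\begin{enumerate}[$(i)$]
\item If $\dim\Sigma=3$, then $\vol(\sF)\geq p_g-3$.
\item If $\dim\Sigma=2$, then $\vol(\sF)\geq\frac14(p_g-2)$.
\item If $\dim\Sigma=1$ and the canonical map is constant on the leaves, then $\vol(\sF)\geq p_g-1$.
\end{enumerate}
\end{theorem}

The same method gives a partial answer to Question \ref{q-volume} in dimension three.

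\begin{theorem}\label{thm-volume}
Let $(X,\sF)$ be a foliated threefold of general type. If $p_m(\sF)\geq2$, then
$$\vol(\sF)\geq\frac{1}{m^2(m+1)^3(m+2)}.$$
In particular, $\vol(\sF)\geq\frac1{24}$ if $p_g(\sF)\geq 2$.
\end{theorem}

One cannot prove these theorems by applying \cite{GHL} to the foliation $\sG$ induced on a general fiber $S$.
The reason is that $\sF$ may be tangent to every fiber, at points or along curves.
Then $K_{\sF}|_S$ can be larger than the canonical divisor of a reduced model of $\sG$, so neither its bigness nor its sections pass automatically to that model.

We therefore keep the tangencies, and work with the non-saturated vector field induced on $S$.
The key observation is that the tangencies avoid the curves which produce the denominators in the Zariski decomposition (Proposition \ref{prop-zariski}).
We then bound the volume of such non-saturated fields from below (Proposition \ref{prop-gap}).

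\begin{remark}
(i) The inequality in Theorem \ref{thm-main}\,(i) is sharp for every $p_g\geq4$, by Example \ref{ex-log}.
We do not know the best slope in \eqref{eqn-main}. By Example \ref{ex-product} it lies between $\frac16$ and $1$.

(ii) These results fall short of settling the two questions in general.
We do not remove the hypothesis on the pluri-genera in Theorem \ref{thm-volume}, and we do not treat dimension four or more.

(iii) The restriction of the canonical divisor to a general fiber follows the work of M.~Chen on threefolds \cite{Chen}.
The proof of Proposition \ref{prop-gap} follows the strategy of \cite{GHL}. That paper treats saturated reduced foliations with $m=1$, and announces an extension to higher pluri-genera.
In particular, the identity \eqref{eqn-identity} for $m=1$ and the constant in Lemma \ref{lem-invariant} come from \cite{GHL}, which improves \cite{PS}.
Lemma \ref{lem-curve} adapts an estimate of \cite{LT}.
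\end{remark}

Section \ref{sec-pre} collects the results on foliations that we use.
In Section \ref{sec-zariski}, we describe the Zariski decomposition on a general surface of a pluri-canonical system, and compare it with the minimal model of $\sF$.
In Section \ref{sec-gap}, we bound its nef part from below.
Both theorems are proved in Section \ref{sec-noether}, and the examples are given in Section \ref{sec-example}.

\section{Preliminaries}\label{sec-pre}

\subsection{Basic definitions}
A foliated threefold $(X,\sF)$ is given by an integrable twisted one-form $\omega\in H^0(X,\Omega^1_X\otimes N_{\sF})$ whose zero set $\Sing(\sF)$ has dimension at most one.
Its canonical divisor is
$$K_{\sF}=K_X+N_{\sF}.$$
A curve is \emph{tangent} to $\sF$, and a surface is \emph{invariant}, if $\omega$ pulls back to zero on its smooth locus.

If a compact curve $C$ is tangent to $\sF$ and disjoint from $\Sing(\sF)$, then
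\begin{equation}\label{eqn-bott}
N_{\sF}\cdot C=0.
\end{equation}
Indeed, the differentials of the local submersions defining $\sF$ trivialize $N_{\sF}^*$, and their transition functions are locally constant along $C$.

\subsection{Singularities and birational invariants}
We call $(X,\sF)$ \emph{simple} if its singularities are simple in the sense of Cano.
Every foliated threefold is dominated birationally by a simple one \cite{Cano}.
We need two properties of simple foliations, see \cite{Cano} and \cite[\S\,2]{CS}.
\begin{enumerate}[(S1)]
\item Near a general point of each component of $\Sing(\sF)$, the foliation is analytically the product of a reduced surface singularity with a disc. We call such a point a \emph{product point}.
\item The singularities are canonical. That is, $K_{\sF'}-\sigma^*K_{\sF}\geq0$ for every birational morphism $\sigma:X'\to X$, where $\sF'$ is the induced foliation.
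\end{enumerate}
The pluri-genera and the volume are computed on a simple model:
$$p_m(\sF)=h^0(X,mK_{\sF}),\qquad p_g(\sF)=p_1(\sF),\qquad \vol(\sF)=\limsup_{m\to\infty}\frac{p_m(\sF)}{m^3/6}.$$
By (S2) they do not depend on the model. The foliation is \emph{of general type} if $\vol(\sF)>0$.

\begin{theorem}[Cascini--Spicer \cite{CS}]\label{thm-mmp}
A foliated threefold of general type has a birational model $(X_0,\sF_0)$, with $X_0$ normal, projective and $\mathbb Q$-factorial, such that $K_{\sF_0}$ is nef and $\sF_0$ is canonical and non-dicritical.
\end{theorem}

Let $\pi:X\to X_0$ be a birational morphism from a simple model, and put $P=\pi^*K_{\sF_0}$.
We use Theorem \ref{thm-mmp} in the following form.
\begin{enumerate}[(M1)]
\item The divisor $P$ is nef, and $K_{\sF}-P$ is effective and $\pi$-exceptional. In particular $\vol(\sF)=P^3$.
\item Every curve contracted by $\pi$ is tangent to $\sF$.
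\end{enumerate}

\begin{proposition}[{Adjunction, \cite[\S\,3]{Spi}}]\label{prop-adj}
Let $S_0\subseteq X_0$ be a non-invariant prime divisor with normalization $\nu:S_0^\nu\to S_0$, and let $\sG_0$ be the induced foliation on $S_0^\nu$. Then
$$\nu^*(K_{\sF_0}+S_0)\sim_{\mathbb Q}K_{\sG_0}+\Delta,\qquad\text{with }\Delta\geq0.$$
Over the locus where $X_0$ and $S_0$ are smooth, $\Delta$ is the divisor of zeros of the restriction to $S_0$ of the one-form defining $\sF_0$.
\end{proposition}

\subsection{Terminal points of a foliated surface}
On normal surfaces we use Mumford's pull-back and intersection numbers.
A point of a normal foliated surface $(Y,\sG)$ is \emph{terminal} if every exceptional curve over it has positive discrepancy with respect to $K_{\sG}$.
It is enough to check this on one resolution on which $\sG$ is reduced and the fiber over the point is a curve.

\begin{theorem}[{McQuillan \cite[\S\,I.2]{McQ}; see also \cite{YChen}}]\label{thm-terminal}
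Near a terminal point, $(Y,\sG)$ is the quotient of $(\mathbb C^2,\partial/\partial z)$ by an action
\begin{equation}\label{eqn-chart}
(z,t)\mapsto(\zeta z,\zeta^qt),\qquad \zeta^n=1,\quad\gcd(n,q)=1.
\end{equation}
If $n\geq2$, the exceptional divisor of the minimal resolution is a chain $\Gamma_1+\dots+\Gamma_r$ of invariant rational curves, with $K_{\sG}\cdot\Gamma_1=-1$ and $K_{\sG}\cdot\Gamma_j=0$ for $j\geq2$.
\end{theorem}

The discrepancies of the curves $\Gamma_j$ lie strictly between $0$ and $1$, cf. \cite[\S\,3]{LT}.

\section{The Zariski decomposition on a general surface}\label{sec-zariski}

Let $\sF$ be of general type, and fix a linear subsystem of $|mK_{\sF}|$ of positive dimension.
Choose a simple model $X$ which dominates $X_0$ and on which the moving part of the system is base-point-free. Write
$$mK_{\sF}\sim M+Z,$$
where $M$ is the moving part and $Z$ is the fixed part. Let $\varphi:X\to\Sigma$ be the induced morphism.

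If $\dim\Sigma\geq2$, let $S$ be a very general member of the moving part, and put $a=1$.
If $\dim\Sigma=1$, let $S$ be a very general fiber of the Stein factorization of $\varphi$, and define $a\geq\deg\Sigma$ by $M\equiv aS$.
In both cases $S$ is a smooth connected surface and $M\equiv aS$.

Put $S_0=\pi(S)$. By (M1),
\begin{equation}\label{eqn-P}
mP\sim_{\mathbb Q}\pi^*\pi_*M+\pi^*\pi_*Z\equiv a\,\pi^*S_0+\pi^*\pi_*Z.
\end{equation}
Since $M$ is nef, $\pi^*\pi_*M\geq M$. Hence $mP-M$ is $\mathbb Q$-linearly equivalent to an effective divisor.

In this section \emph{we assume that $S$ is not invariant}.
This is automatic if $\dim\Sigma\geq2$, since $\sF$ cannot have two independent first integrals.
The restriction of $\omega$ to $S$ is then a non-zero section
$$v\in H^0(S,\Omega^1_S\otimes N_{\sF})=H^0(S,T_S\otimes L),$$
where
\begin{equation}\label{eqn-L}
L=K_S+N_{\sF}|_S=(K_{\sF}+S)|_S.
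\end{equation}
Let $\sG$ be the foliation on $S$ defined by $v$, and let $T$ be the divisor of zeros of $v$. Then $L=K_{\sG}+T$.
The components of $T$ are $\sG$-invariant, because they are level curves of local first integrals of $\sF$.

The divisor $L$ is big, since $K_{\sF}$ is big and $S$ is general. Moreover,
\begin{equation}\label{eqn-mL}
mL\sim(M+mS)|_S+Z|_S,
\end{equation}
and the first summand is base-point-free. In particular, $|mL|\neq\emptyset$.

\begin{lemma}\label{lem-general}
Let $W$ be a prime component of $Z+\Exc(\pi)$.
\begin{enumerate}[$(i)$]
\item Each point of $S\cap\Sing(\sF)$ is an isolated zero of $v$, and is a reduced singularity of $\sG$.
\item If $W$ is invariant, then $v$ has no zero on $(W\cap S)\setminus\Sing(\sF)$.
\item If $W$ is not invariant, then every $\sG$-invariant curve in $W\cap S$ is disjoint from $\Sing(\sF)$.
\item Every component of $T$ contained in $\Exc(\pi)$ is contracted by $\pi$.
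\end{enumerate}
\end{lemma}

\begin{proof}
(i). The surface $S$ meets $\Sing(\sF)$ transversely, and only at product points.

(ii). Away from $\Sing(\sF)$, the surface $W$ is smooth with tangent planes $\ker\omega$. By Bertini's theorem, $S$ is transverse to it there.

(iii). Cover the set of product points by countably many product charts.
A reduced surface singularity has at most two separatrices.
Hence, in such a chart, every germ of tangent curve at a point of $\Sing(\sF)$ lies in one of at most two invariant analytic surfaces.
As $W$ is not invariant, it meets these surfaces in curves.
The components of these curves other than $\Sing(\sF)$ meet $\Sing(\sF)$ in a countable set, which a very general $S$ avoids.

(iv). Since $X_0$ is $\mathbb Q$-factorial, $\Exc(\pi)$ is a divisor. Let $W$ be one of its components.
If $W$ is invariant, it contains no component of $T$, by (i) and (ii).

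If $W$ is not invariant, then (M2) shows that $\pi(W)$ is a curve, and that the foliation induced on $W$ is given by the fibers of $W\to\pi(W)$.
So all but finitely many tangent curves in $W$ are contracted by $\pi$.
A general $S$ contains none of the exceptions, and the components of $T$ are tangent to $\sF$.
\end{proof}

A $\sG$-invariant curve in $Z\cap S$ is said to be \emph{of the first type} if it lies in an invariant component of $Z$, and \emph{of the second type} otherwise.

\begin{lemma}\label{lem-types}
Near a curve of the first type, $\sG$ is reduced and $T=0$.
A curve $C$ of the second type satisfies $L\cdot C=K_S\cdot C$.
Curves of different types are disjoint.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem-general}\,(i) and (ii).
The second follows from Lemma \ref{lem-general}\,(iii), \eqref{eqn-bott} and \eqref{eqn-L}.

A common point of two distinct $\sG$-invariant curves is a zero of $v$.
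On a curve of the first type, such a point lies in $\Sing(\sF)$. On a curve of the second type, it does not.
\end{proof}

\begin{definition}\label{def-adm}
Let $Y$ be a normal projective surface, $Q$ a Weil divisor on $Y$, and $v$ a non-zero section of $T_Y\otimes\mathcal O_Y(Q)$ over the smooth locus.
The triple $(Y,Q,v)$ is \emph{admissible} if every singular point of $Y$ has a chart \eqref{eqn-chart} in which $v$ is a nowhere vanishing multiple of $\partial/\partial z$.
\end{definition}

At smooth points of $Y$ the zeros of $v$ are arbitrary. They may be non-reduced or non-isolated.
We write $n_y$ for the order of the local group at $y$, so that $n_y=1$ at a smooth point.
Local equations and local intersection numbers $I_y$ are always taken in the chart.

A curve $C$ with reduced local equations $h$ is \emph{invariant} if $v(h)$ vanishes on $C$.
If $C$ is irreducible and not invariant, the functions $v(h)$ define a non-zero section of $(Q+C)|_C$. This gives the tangency formula (cf. \cite{Bru})
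\begin{equation}\label{eqn-tang}
(Q+C)\cdot C=\sum_{y\in C}\frac{\tau_y(C)}{n_y}\geq0,\qquad\text{where }\tau_y(C)=I_y\big(h,v(h)\big).
\end{equation}

\begin{proposition}\label{prop-zariski}
There is a birational morphism $\rho:S\to Y$ such that, with $Q=\rho_*L$, the triple $(Y,Q,v)$ is admissible, the divisor $Q$ is nef and big, and
$$L=\rho^*Q+N,$$
where $N$ is effective and $\rho$-exceptional. Moreover, $|mQ|\neq\emptyset$.
\end{proposition}

\begin{proof}
Consider the contractions $\rho:S\to Y$ onto normal analytic surfaces with the following two properties.
\begin{enumerate}[(a)]
\item Every exceptional curve is $\sG$-invariant and lies in $Z\cap S$.
\item The divisor $N=L-\rho^*Q$ is effective, and its support is the whole exceptional locus.
\end{enumerate}
The identity is such a contraction.

We claim that each of them gives an admissible triple.
An exceptional fiber $\rho^{-1}(y)$ is connected, so by Lemma \ref{lem-types} its components all have the same type.

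If they are of the first type, then $\sG$ is reduced and $L=K_{\sG}$ near the fiber.
By (b), $y$ is a terminal point of the foliation, and Theorem \ref{thm-terminal} gives the required chart.

If they are of the second type, then $K_S\cdot C=L\cdot C=N\cdot C$ for each component $C$.
Hence $K_S=\rho^*K_Y+N$ near the fiber.
By (b), $y$ is a terminal point of the surface $Y$ itself, and so it is a smooth point.

In particular $Y$ has rational singularities, and it is projective by Artin's criterion. This proves the claim.

Suppose now that $Q\cdot C<0$ for an irreducible curve $C\subseteq Y$.
By \eqref{eqn-mL}, $C$ is a component of $\rho_*(Z|_S)$ and $C^2<0$.
By \eqref{eqn-tang}, $C$ is invariant.
Contract $C$ by Grauert's criterion. This replaces $N$ with
$$N+\frac{Q\cdot C}{C^2}\,\rho^*C,$$
so (a) and (b) still hold.
After finitely many steps $Q$ is nef.
Finally, $Q$ is big and $|mQ|\neq\emptyset$, because the same is true for $L$.
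\end{proof}

The next proposition relates $Q$ to the minimal model of the threefold.

\begin{proposition}\label{prop-compare}
The divisor $\big(1+\frac ma\big)P|_S-\rho^*Q$ is pseudo-effective.
\end{proposition}

\begin{proof}
Let $\mu:S\to S_0^\nu$ be the birational morphism induced by $\pi$.
By Lemma \ref{lem-general}\,(iv), $\pi$ is an isomorphism at the generic point of every component of $T$ which $\mu$ does not contract.
Hence the divisor $\Delta$ of Proposition \ref{prop-adj} satisfies $\Delta\geq\mu_*T$.

Since $\mu_*\rho^*Q=K_{\sG_0}+\mu_*T-\mu_*N$, we obtain
$$(P+\pi^*S_0)|_S-\rho^*Q\equiv\mu^*\big(\Delta-\mu_*T+\mu_*N\big)+\big(\mu^*\mu_*\rho^*Q-\rho^*Q\big).$$
The first summand is effective. So is the second, by the negativity lemma, because $\rho^*Q$ is nef.

Finally, $S$ is not contained in the support of $\pi^*\pi_*Z$. Thus \eqref{eqn-P} shows that $\big(\frac maP-\pi^*S_0\big)|_S$ is pseudo-effective.
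Adding the two classes proves the proposition.
\end{proof}

\section{Lower bounds for the nef part}\label{sec-gap}

In this section, $(Y,Q,v)$ is an admissible triple with $Q$ nef and big.
The orders $n_y$ can be arbitrarily large, and our aim is to obtain bounds which do not involve them.

\begin{lemma}\label{lem-invariant}
Let $C\subseteq Y$ be an irreducible invariant curve.
Then either $Q\cdot C\geq\frac16$, or $Q\cdot C=0$ and $n_y\leq2$ for all $y\in C$.
\end{lemma}

\begin{proof}
If $v$ vanishes along $C$, then $C$ lies in the smooth locus of $Y$, and $Q\cdot C$ is a non-negative integer.

Otherwise, $v$ induces a non-zero twisted vector field on the normalization of $C$.
At a singular point of $Y$ on $C$, the curve is $\{t=0\}$ in the chart. Therefore
\begin{equation}\label{eqn-inv}
Q\cdot C=2g-2+d+\sum_{y\in C}\Big(1-\frac1{n_y}\Big),
\end{equation}
where $g$ is the geometric genus of $C$, and $d$ is the number of zeros of the induced field, counted with multiplicity.

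Suppose that $d\geq1$.
If $2g-2+d\geq0$, then either $Q\cdot C\geq\frac12$, or $Q\cdot C=0$ and all $n_y=1$.
If $(g,d)=(0,1)$, then $Q\cdot C\geq0$ forces at least two singular points of $Y$ on $C$.
The value is zero exactly when there are two such points, both of order $2$. In all other cases it is at least $1-\frac12-\frac13=\frac16$.

Suppose that $d=0$. Then $v$ has no zero on $C$.
Indeed, at a zero the derivation $v$ preserves the maximal ideal, whereas a non-vanishing field on a branch lowers the order of every non-zero element of that ideal by one.
So $C$ is a compact leaf of a regular orbifold foliation. Its normal bundle is flat, and $C^2=0$.
By the Hodge index theorem, $Q\cdot C>0$.

If $g\geq1$, then \eqref{eqn-inv} gives $Q\cdot C\geq\frac12$.
If $g=0$, the orbifold fundamental group of $C$ is generated by its local groups.
The linear holonomy is injective on each of them, since $\gcd(n,q)=1$ in \eqref{eqn-chart}.
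It therefore defines a cyclic orbifold covering of $C$, of finite degree $e$, by a smooth curve of some genus $h$.
We have $2h-2=e\,Q\cdot C>0$.
By Wiman's theorem (see \cite{Har}), an automorphism of a curve of genus $h\geq2$ has order at most $4h+2$. Thus
\[Q\cdot C\geq\frac{2h-2}{4h+2}\geq\frac15.\qedhere\]
\end{proof}

\begin{proposition}\label{prop-gap}
If $|mQ|\neq\emptyset$, then
$$Q^2\geq\frac1{m(m+1)(m+2)}.$$
\end{proposition}

\begin{proof}
Take $D\in|mQ|$ and write $D=E+\sum a_iC_i$. Here the components of $E$ are invariant, and the $C_i$ are distinct non-invariant irreducible curves. Then
$$mQ^2=Q\cdot E+\sum_ia_i\,Q\cdot C_i.$$
If $Q\cdot E>0$, then $mQ^2\geq\frac16$ by Lemma \ref{lem-invariant}, and we are done since $(m+1)(m+2)\geq6$.
So we assume that $Q\cdot E=0$. By the same lemma, $n_y\leq2$ at every point of $E$.

From $mQ\cdot C_i=a_iC_i^2+(D-a_iC_i)\cdot C_i$ we get
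\begin{equation}\label{eqn-identity}
(m+a_i)\,Q\cdot C_i=a_i(Q+C_i)\cdot C_i+(D-a_iC_i)\cdot C_i.
\end{equation}
For $y\in Y$, define the non-negative integer
$$B_y=\sum_{i:\,y\in C_i}\Big(a_i\tau_y(C_i)+I_y(D-a_iC_i,\,C_i)\Big).$$
Since $Q^2>0$, the equalities \eqref{eqn-tang} and \eqref{eqn-identity} show that $B_y>0$ for some $y$. Fix such a point.
As $\frac{a_i}{m+a_i}\geq\frac1{m+1}$, the same equalities give
$$mQ^2\geq\frac1{m+1}\cdot\frac{B_y}{n_y}.$$
It remains to prove that $B_y/n_y\geq1/(m+2)$. This is clear if $n_y\leq2$.

Let $n_y\geq3$, so that $y\notin E$.
In the chart \eqref{eqn-chart}, the section defining $D$ is a differential $\phi(z,t)(dz)^m$ fixed by the local group.
Let $h_i$ be the equation of $C_i$. The order $k_i=\ord_z h_i(z,0)$ is finite, because $C_i$ is not invariant. Thus
$$A:=\ord_z\phi(z,0)=\sum_{i:\,y\in C_i}a_ik_i$$
is finite. The monomial $z^A(dz)^m$ is fixed by the group. Hence $n_y$ divides $A+m$, and
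\begin{equation}\label{eqn-order}
n_y\leq A+m.
\end{equation}
By Teissier's formula, $I_y(h_i,\partial h_i/\partial z)$ is the Milnor number of $h_i$ plus $k_i-1$. So $\tau_y(C_i)\geq k_i-1$.

Suppose that only one of the curves $C_i$ passes through $y$.
Then $B_y=a_i\tau_y(C_i)>0$, which forces $k_i\geq2$. By \eqref{eqn-order},
$$\frac{B_y}{n_y}\geq\frac{a_i(k_i-1)}{a_ik_i+m}\geq\frac{k_i-1}{k_i+m}\geq\frac1{m+2}.$$

Suppose that at least two of them pass through $y$. Summing over these curves,
$$B_y\geq\sum_i a_i(k_i-1)+\sum_i\sum_{j\neq i}a_j\geq A.$$
By \eqref{eqn-order}, $B_y/n_y\geq A/(A+m)>1/(m+2)$.
\end{proof}

We also need to bound the degree of $Q$ on a moving curve.

\begin{lemma}\label{lem-curve}
Let $\rho:S\to Y$ be as in Proposition \ref{prop-zariski}, and let $C$ be a general fiber of a fibration of $S$ over a curve.
If some member of $|L|$ contains two general fibers, then $\rho^*Q\cdot C\geq\frac12$.
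\end{lemma}

\begin{proof}
The morphism $\rho$ factors through the minimal resolution $\rho':Y'\to Y$.
Let $C'$ and $D'$ be the push-forwards to $Y'$ of $C$ and of the given member of $|L|$.
The curve $C'$ is nef, and
$$D'-\sum_j b_j\Gamma_j=\rho'^*\rho'_*D'\equiv\rho'^*Q$$
is an effective divisor.
Here the $\Gamma_j$ are the exceptional curves of $\rho'$. They come from curves of the first type, so the $b_j$ are the discrepancies of the foliation, and $0<b_j<1$.
In particular, the coefficient $c_j$ of $\Gamma_j$ in $D'$ is a positive integer.

We have $\rho^*Q\cdot C=\rho'^*Q\cdot C'$, and this number is positive because $Q$ is big.
If $C'$ meets no $\Gamma_j$, it is an integer and we are done.

If $C'$ meets $\Gamma_j$, then $\rho'^*Q\cdot C'\geq c_j-b_j$. So we may assume that $c_j=1$, and it suffices to show that $b_j\leq\frac12$.
Let $e=-\Gamma_j^2$, let $\ell$ be the number of neighbors of $\Gamma_j$ in its chain, and let $\varepsilon=-D'\cdot\Gamma_j$.
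By Theorem \ref{thm-terminal}, $\varepsilon\in\{0,1\}$ and $\varepsilon+\ell\leq2$.

The divisor $D'$ contains the neighbors of $\Gamma_j$ and two curves numerically equivalent to $C'$. Thus $-\varepsilon\geq-e+\ell+2$.
On the other hand, $\big(\sum_i b_i\Gamma_i\big)\cdot\Gamma_j=-\varepsilon$ gives $eb_j\leq\varepsilon+\ell$. Therefore
\[b_j\leq\frac{\varepsilon+\ell}{\varepsilon+\ell+2}\leq\frac12.\qedhere\]
\end{proof}

\section{The Noether inequalities for a foliated threefold}\label{sec-noether}

We keep the notation introduced at the beginning of Section \ref{sec-zariski}, but now $S$ is allowed to be invariant.
Recall that $P$ and $M$ are nef, that $mP-M$ is pseudo-effective, and that $\vol(\sF)=P^3$.
Both theorems follow from the next two propositions.

\begin{proposition}\label{prop-high}
Consider the complete canonical system, so that $m=1$.
\begin{enumerate}[$(i)$]
\item If $\dim\Sigma=3$, then $\vol(\sF)\geq p_g(\sF)-3$.
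\item If $\dim\Sigma=2$, then $\vol(\sF)\geq\frac14\big(p_g(\sF)-2\big)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop-pencil}
Consider a subsystem of $|mK_{\sF}|$ with $\dim\Sigma=1$ and $M\equiv aS$.
\begin{enumerate}[$(i)$]
\item If $S$ is invariant, then $\vol(\sF)\geq a/m$.
\item If $S$ is not invariant, then
$$\vol(\sF)\geq\frac{a^3}{(a+m)^2\,m^2(m+1)(m+2)}.$$
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Statements (i) and (ii) are Proposition \ref{prop-high}.
In these cases $p_g\geq4$ and $p_g\geq3$ respectively. They imply \eqref{eqn-main}, because for $p_g\geq3$ we have
$$\frac{(p_g-1)^3}{6p_g^2}=\frac16\Big(p_g-3+\frac3{p_g}-\frac1{p_g^2}\Big)<\frac{p_g-2}{6}.$$

If $\dim\Sigma=1$, then $a\geq\deg\Sigma\geq p_g-1$.
The function $a^3/(a+1)^2$ is increasing. Hence Proposition \ref{prop-pencil} with $m=1$ gives both (iii) and \eqref{eqn-main}.
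\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-volume}]
Apply Proposition \ref{prop-pencil} to any pencil in $|mK_{\sF}|$.
Both bounds increase with $a$, and $a\geq1$.
\end{proof}

\subsection{The canonical image has dimension at least two}

\begin{proof}[Proof of Proposition \ref{prop-high}]
The variety $\Sigma\subseteq\bbp^{p_g(\sF)-1}$ is non-degenerate, so $\deg\Sigma\geq p_g(\sF)-\dim\Sigma$. Moreover,
$$P^3\geq P^2\cdot M\geq P\cdot M^2\geq M^3.$$
If $\dim\Sigma=3$, then $M^3\geq\deg\Sigma$, which proves (i).

If $\dim\Sigma=2$, then $\varphi$ maps $S$ onto a hyperplane section of $\Sigma$.
Let $C$ be a general fiber of the Stein factorization of $\varphi|_S$. Then $M|_S\equiv bC$ with $b\geq\deg\Sigma\geq p_g(\sF)-2$.

By \eqref{eqn-mL}, $L\sim2M|_S+Z|_S$, so Lemma \ref{lem-curve} applies.
As $C$ is nef, Proposition \ref{prop-compare} with $m=a=1$ gives
$$2\,P\cdot C\geq\rho^*Q\cdot C\geq\frac12.$$
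Therefore $P^3\geq P\cdot M^2=b\,P\cdot C\geq\frac14\big(p_g(\sF)-2\big)$.
\end{proof}

\subsection{The linear system induces a fibration over a curve}

\begin{proof}[Proof of Proposition \ref{prop-pencil}]
Let $f:X\to B$ be the fibration with general fiber $S$. Since $mP-aS$ is pseudo-effective,
\begin{equation}\label{eqn-cut}
\vol(\sF)=P^3\geq\frac am\,(P|_S)^2.
\end{equation}

(i). In this case $\sF$ is induced by $f$. Hence $K_{\sF}|_S=K_S$, and $S$ is a surface of general type.
By (M2), every curve contracted by $\pi$ is contracted by $f$.
So a $\pi$-exceptional divisor which dominates $B$ meets $S$ in curves contracted by $\pi$.
By (M1), $K_S-P|_S$ is then effective and exceptional for the birational morphism $S\to S_0$.
It follows that $(P|_S)^2=\vol(K_S)\geq1$, and we conclude by \eqref{eqn-cut}.

(ii). The divisors $P|_S$ and $\rho^*Q$ are both nef. By Propositions \ref{prop-zariski}, \ref{prop-compare} and \ref{prop-gap},
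$$\Big(1+\frac ma\Big)^2(P|_S)^2\geq Q^2\geq\frac1{m(m+1)(m+2)}.$$
Together with \eqref{eqn-cut}, this is the required inequality.
\end{proof}

\section{Examples}\label{sec-example}

The first example shows that the linear growth in \eqref{eqn-main} cannot be improved.
The second shows that Theorem \ref{thm-main}\,(i) is sharp.

\begin{example}\label{ex-product}
By \cite{GHL}, there is a reduced foliated surface $(W,\mathcal H)$ with $p_g(\mathcal H)=1$ and $\vol(\mathcal H)=\frac16$.
Let $B$ be a curve of genus $g\geq2$, and let $\sF$ be the pull-back of $\mathcal H$ to $W\times B$.
This foliation is simple, and $K_{\sF}=\mathrm{pr}_1^*K_{\mathcal H}+\mathrm{pr}_2^*K_B$. Hence
$$p_g(\sF)=g,\qquad\vol(\sF)=3\cdot\frac16\cdot(2g-2)=p_g(\sF)-1.$$
The canonical image is a curve, and the fibers of the canonical map are not invariant.

The same product construction shows what an extension to fourfolds would require.
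A Noether inequality for corank one foliations on fourfolds would give a positive lower bound on the volume of all foliated threefolds of general type with $p_g=1$.
\end{example}

\begin{example}\label{ex-log}
For every $n\geq1$ we construct a foliated threefold with generically finite canonical map such that
$$p_g(\sF_n)=n+3,\qquad\vol(\sF_n)=n.$$

Regard $\bbp^3$ as the hyperplane $\{x_0+\dots+x_4=0\}$ in $\bbp^4$, and let $U\subseteq\bbp^3$ be the complement of the five planes $\{x_i=0\}$.
Choose complex numbers $\lambda_0,\dots,\lambda_4$ whose only linear relation over $\mathbb Q$ is $\sum\lambda_i=0$. Put
$$\omega=\sum_{i=0}^4\lambda_i\frac{dx_i}{x_i}.$$
On $U$ this form has the single zero $[\lambda_0:\dots:\lambda_4]$, which is non-degenerate.

Let $U_n\to U$ be the \'etale cover obtained by extracting an $n$-th root of $x_0/x_1$.
It extends to a finite morphism $\bbp(1,1,n,n)\to\bbp^3$ of degree $n$.
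The log canonical divisor $\mathcal O_{\bbp^3}(1)$ pulls back to $\mathcal O(n)$, which has volume $n$ and $n+3$ independent sections.

Let $\sF_n$ be the foliation defined by the pull-back of $\omega$.
On a smooth compactification of $U_n$ dominating $\bbp^3$, with normal crossing boundary $D$, the form has non-zero residue along every boundary component.
Indeed, the residue is a positive integral combination of at most three of the $\lambda_i$.
Hence $K_{\sF_n}=K+D$ on this compactification.

We check that the sections of $m(K+D)$ lift to every higher model.
Along an exceptional divisor over $D$, the form $\omega$ again has a simple pole, and a logarithmic $m$-canonical form has a pole of order at most $m$.
Near a point of $U_n$, we can write $\omega=du$, where $\{u=0\}$ is smooth or has an ordinary double point.
The pair $(U_n,\{u=0\})$ is then log canonical. So along an exceptional divisor, the order of a local holomorphic volume form is at least the order of $du$.

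Thus $p_m(\sF_n)=h^0\big(\bbp(1,1,n,n),\mathcal O(mn)\big)$ for all $m\geq1$, which gives the stated invariants.
\end{example}

\end{document}
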